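# A short proof of the blossom tree theorem for images of analytic map germs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joiţa and Tibăr proved that the curves in the image of a holomorphic germ $F=(f,g):(X,p)\to(\mathbb C^2,0)$ are described by a finite decorated tree of blow-ups. We give a short proof from textbook facts. The finiteness of the tree, which is the main difficulty in their proof, follows from the identity $da\wedge db=a\,da\wedge d(b/a)$. The argument also gives sharp bounds for the size and depth of the tree.

## 1. Introduction

### The theorem

Let $(X,p)$ be an irreducible complex analytic germ of dimension $n\ge2$, and let $F=(f,g):(X,p)\to(\mathbb C^2,0)$ be holomorphic. The image of $F$ is *well defined* if the germ of $F(U)$ at $0$ is the same for all small neighbourhoods $U$ of $p$. This already fails for $(x,xy)$.

A *curve* means an irreducible curve germ. Following [JT], we study
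$$\mathcal I=\{\text{curves }C\text{ at }0:\ C=F(\gamma)\text{ for some curve }\gamma\subset(X,p)\}.$$
In [JT] this set is written $F_*(\mathcal A_{X,p})$. It also contains the degenerate curve $\{0\}$ there, which we omit throughout.

A *model* is a composition $\tau:S\to\mathbb C^2$ of finitely many point blow-ups over $0$, possibly none. The fibre $\mathbb E_S=\tau^{-1}(0)$ is a point or a tree of smooth rational curves. A model *dominates* another if it is obtained from it by further point blow-ups.

The strict transform of a curve $C$ meets $\mathbb E_S$ in one point $C_S$, and every point of $\mathbb E_S$ arises in this way. A point $\xi\in\mathbb E_S$ is

* *full* if every curve $C$ with $C_S=\xi$ belongs to $\mathcal I$;
* *empty* if none does;
* *undetermined* otherwise.

Blowing up other points does not change the type of $\xi$.

The algorithm of [JT] starts with $S_0=\mathbb C^2$ and obtains $S_{m+1}$ by blowing up all undetermined points of $S_m$. The exceptional components are called *branches*. On the model where it is created, a branch is *thick* if finitely many of its points are undetermined and the others are full. It is *thin* if exactly one of its points is non-empty.

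The *blossom tree* $\mathcal B_F$ is this configuration of thick and thin branches. Each branch is labelled by the step that creates it and by its special points. These are its undetermined points or, for a thin branch, its non-empty point.

**Theorem 1** (Joiţa–Tibăr [JT, Theorem 1.3]). *Suppose that the image of $F$ is not well defined.*

1. *The origin is undetermined, each $S_m$ has finitely many undetermined points, and the algorithm stops at a model $S_s$ with none.*
2. *Every branch is thick or thin. A branch created without undetermined points is thin.*
3. *If there are thick branches, let $B\subset S_s$ be their union. Otherwise each step creates just one branch, and the last branch has exactly one full point; let $B$ consist of that point. In both cases*
$$\mathcal I=\{C:\ C_{S_s}\in B\}.$$
4. *The tree $\mathcal B_F$ is uniquely determined by $\mathcal I$. Every model without undetermined points dominates $S_s$.*

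Part 3 is the formula $F_*(\mathcal A_{X,p})=\tau_*(\mathcal B_F)$ of [JT], and part 4 contains their uniqueness assertion.

### Previous work

To my knowledge, the only previous proof is the one in [JT], which continues [JT0]. It constructs a new source after each blow-up and proves termination by contradiction [JT, §4].

Along a supposed infinite chain of blow-ups, it first stabilises a set of divisors and then a vanishing order. It derives expansions $f=\gamma_1g+\dots+\gamma_rg^r+h_rg^r$ for the transformed map, for all $r$ on a common domain, and proves convergence of the resulting series by Cauchy estimates. Remmert's semicontinuity and rank theorems then give the contradiction. No bound for the tree results.

A general theorem in the same direction is the local flattening theorem of Hironaka, Lejeune-Jalabert and Teissier [HLT]. For dominant self-maps of $(\mathbb C^2,0)$, Favre and Jonsson showed that a contracted curve is no longer contracted on a suitable model [FJ, §2]. Ruggiero [Ru] describes germs of topological degree one between normal surfaces, with one proof by flattening and one by valuations. We use none of these results.

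### What is new

The termination argument of [JT, §4] is replaced by one local computation, Lemma 2: a non-negative integer drops at each relevant blow-up. This gives a single model on which the whole image is visible (Theorem 4), and the tree is read off from that model. We need no power series, convergence estimates, fibre semicontinuity or rank theorem, and we do not use the openness criterion of [JT0].

The proof is also effective. After normalising $X$, let $j_H$ be the vanishing order of $df\wedge dg$ along a divisorial component $H$ of $F^{-1}(0)$. We obtain the sharp bounds
$$\#\{\text{branches of }\mathcal B_F\}\le\sum_H j_H,\qquad s\le\max_H j_H. \tag{$*$}$$
The number $s$ is the *image complexity degree* $\kappa(F)$, by [JT, Theorem 4.7].

The computation in Lemma 2 is the classical discrepancy computation for a blow-up. Compare Zariski's lemma on divisorial valuations [KM, Lemma 2.45] and the Jacobian formula in [FJ] and [Ru, §2]. The graph construction and the slicing and connectedness arguments in Lemma 3 are standard and also occur in [JT]. We prove them here.

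## 2. Standard facts and notation

Besides elementary dimension theory and curve selection, we use two textbook facts [GR].

**(N)** An irreducible germ has a normalisation, which is a finite map from a normal germ of the same dimension. A normal space is smooth outside an analytic set of codimension at least two. A connected normal space stays connected when a nowhere dense analytic subset is removed.

**(F)** Let $\varphi:(T,t)\to(W,w)$ be holomorphic, with $W$ irreducible, $\dim T\ge\dim W$, and $t$ isolated in $\varphi^{-1}(w)$. Then $\varphi$ is finite and maps neighbourhoods of $t$ onto neighbourhoods of $w$. Hence every curve at $w$ is the image of a curve at $t$, namely a one-dimensional component of its preimage.

By (F), normalising $X$ changes neither $\mathcal I$ nor whether the image is well defined. **From now on $X$ is a small connected normal representative.** Put $Z=F^{-1}(0)$. The letter $H$ ranges over the finitely many $(n-1)$-dimensional irreducible components of $Z$ through $p$.

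## 3. A model that displays the image

In this section assume $df\wedge dg\not\equiv0$. By (N), both $X$ and $Z$ are smooth at a general point of $H$. Let $j_H<\infty$ be the vanishing order of $df\wedge dg$ along $H$ there. Thus $j_H$ is the exponent of the largest power of a local equation of $H$ that divides this form.

For a model $\tau:S\to\mathbb C^2$, put
$$\Phi_S=\tau^{-1}\circ F:X\setminus Z\to S,$$
and let $\Gamma_S\subset X\times S$ be the closure of its graph. This is the union of those irreducible components of $\{(x,\xi):F(x)=\tau(\xi)\}$ that do not lie in $Z\times S$. So it is analytic, of pure dimension $n$. We say that $H$ is *contracted to* $\xi\in\mathbb E_S$ if $H\times\{\xi\}\subset\Gamma_S$.

**Lemma 2.** *Let $M_r\to\dots\to M_0=\mathbb C^2$ be models, where $M_{i+1}\to M_i$ blows up a finite set $P_i$. For each $H$, at most $j_H$ of the sets $P_i$ contain a point to which $H$ is contracted.*

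*Proof.* We find inductively a point $x\in H$, smooth on $X$ and on $Z$, near which $\Phi_i=\Phi_{M_i}$ extends holomorphically. Given such a point, write $\Phi_i=(a,b)$ in local coordinates on $M_i$, and put
$$e_i=\operatorname{ord}_H(da\wedge db)\ge0 .$$
This number does not depend on the coordinates, and it does not change if we move $x$ slightly along $H$. We start with $\Phi_0=F$ and $e_0=j_H$. There are two cases.

*Case 1: near $x$, the map $\Phi_i|_H$ is constant with value in $P_i$.* Centre the coordinates at this value and order them so that $1\le\operatorname{ord}_Ha\le\operatorname{ord}_Hb$. After moving $x$, the quotient $b/a$ is holomorphic near $x$. So $\Phi_{i+1}$ extends there, and it equals $(a,b/a)$ in a standard chart of the blow-up. The identity
$$da\wedge db=a\;da\wedge d(b/a)$$
gives $e_{i+1}=e_i-\operatorname{ord}_Ha<e_i$.

*Case 2: otherwise.* Move $x$ so that $\Phi_i(x)\notin P_i$. The blow-up is an isomorphism near $\Phi_i(x)$, so $\Phi_{i+1}$ extends and $e_{i+1}=e_i$.

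Thus Case 1 occurs at most $j_H$ times. It occurs whenever $H$ is contracted to a point of $P_i$, because over a neighbourhood of $x$ the set $\Gamma_{M_i}$ is the graph of the extended map $\Phi_i$. ∎

**Lemma 3.** *For a model $\tau:S\to\mathbb C^2$, put $K_S=\{\xi:(p,\xi)\in\Gamma_S\}\subset\mathbb E_S$.*

1. *$K_S$ is a point or a non-empty connected union of components of $\mathbb E_S$.*
2. *The points of $\mathbb E_S\setminus K_S$ are empty.*
3. *If $\xi\in K_S$ and no $H$ is contracted to $\xi$, then $\xi$ is full. Moreover, for each neighbourhood $U$ of $p$, the set $F(U)$ contains the image under $\tau$ of a neighbourhood of $\xi$.*

*Proof.* (1) Take a decreasing basis $(U_k)$ of connected, relatively compact open neighbourhoods of $p$. Then
$$K_S=\bigcap_k\overline{\Phi_S(U_k\setminus Z)}.$$
These nested non-empty sets are compact because $\tau$ is proper, and they are connected by (N). So $K_S$ is non-empty and connected. It is also an analytic subset of $\mathbb E_S$, which proves (1).

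(2) If $C=F(\gamma)$, then $\Phi_S(x)\to C_S$ as $x\to p$ along $\gamma$. Hence $C_S\in K_S$.

(3) The fibre of $\Gamma_S\to S$ over $\xi$ is $A\times\{\xi\}$, where $A$ is an analytic subset of $Z$ containing no $H$. So $\dim_pA\le n-2$. In a local embedding of $X$, choose a linear subspace $L$ of codimension $n-2$ through $p$ such that $p$ is isolated in $A\cap L$.

The set $T=\Gamma_S\cap(L\times S)$ has dimension at least $2$ at $(p,\xi)$, and this point is isolated in its fibre over $S$. By (F), the projection $(T,(p,\xi))\to(S,\xi)$ maps neighbourhoods onto neighbourhoods, and every curve at $\xi$ lifts to $T$. Since $F(x)=\tau(\eta)$ for $(x,\eta)\in T$, projecting to $X$ gives both assertions. ∎

**Theorem 4.** *Suppose $df\wedge dg\not\equiv0$. There is a model $\tau:S\to\mathbb C^2$, made of at most $\sum_Hj_H$ point blow-ups, such that*
$$\mathcal I=\{C:\ C_S\in K_S\}.$$
*For each neighbourhood $U$ of $p$ there is a neighbourhood $V$ of $K_S$ with $\tau(V)\subset F(U)$.*

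*Proof.* Starting from $\mathbb C^2$, blow up a point to which some $H$ is contracted, and repeat as long as there is one. By Lemma 2 this stops after at most $\sum_H j_H$ blow-ups. Apply Lemma 3 to the resulting model. ∎

## 4. Proof of Theorem 1

We first check that Theorem 4 applies.

**Lemma 5.** *If a germ $F:(X,p)\to(\mathbb C^N,0)$ has rank at most one at every smooth point of $X$, then its image is well defined.*

*Proof.* We may assume that $F$ is not constant. Choose a curve $\gamma$ at $p$ on which some component $f$ of $F$ is not constant. Every $F(U)$ contains the germ $C=F(\gamma)$. It therefore suffices to show that $h\circ F\equiv0$ for each of the finitely many equations $h$ of $C$.

Suppose not. Let $D$ be an irreducible component of the hypersurface $\{h\circ F=0\}$ that contains $\gamma$. Then $f|_D$ is not constant. Near a general point of $D$, the space $X$ is smooth, $d(f|_D)\ne0$, and $h\circ F=z^k$ for a coordinate $z$ defining $D$ and some $k\ge1$. Hence
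$$df\wedge d(h\circ F)=kz^{k-1}\,df\wedge dz\not\equiv0 .$$
The left side is the pull-back of a $2$-form by $F$, which contradicts the rank assumption. ∎

Now suppose that the image of $F$ is not well defined. By Lemma 5, $df\wedge dg\not\equiv0$. Let $S$ be the model of Theorem 4. The points of $K_S$ are full, and all other points of $\mathbb E_S$ are empty.

**Parts 1 and 4.** The origin is not empty, since $K_S\ne\varnothing$. If it were full, we would have $K_S=\mathbb E_S$. By Theorem 4 and the properness of $\tau$, every $F(U)$ would then be a neighbourhood of $0$, and the image would be well defined. So the origin is undetermined.

Let $M$ be any model without undetermined points, for example $S$. Suppose that $M$ dominates $S_m$. Every undetermined point of $S_m$ must be blown up by $M\to S_m$, so there are finitely many. Blow-ups at distinct points commute, so we can perform these first. Thus $M$ dominates $S_{m+1}$.

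By induction $M$ dominates every $S_m$. Hence the algorithm stops, at a model $S_s$ dominated by $M$. Its centres, markings and labels are defined in terms of $\mathcal I$ alone, which gives uniqueness.

**Part 2.** Let $K_m$ be the image of $K_S$ in $S_m$. By Theorem 4 it is exactly the set of non-empty points of $S_m$. By Lemma 3(1) it is a point or a connected union of branches.

Let $E$ be a branch created on $S_m$. It meets $K_m$, because the point blown up to create it was non-empty. If $E\subset K_m$, then $E$ is thick, by part 1. Otherwise $E$ meets $K_m$ only once, because $\mathbb E_{S_m}$ is a tree, and so $E$ is thin. If a thick branch had no undetermined point, the point blown up to create it would have been full. But that point was undetermined.

**Part 3.** On $S_s$ every non-empty point is full, so $\mathcal I=\{C:C_{S_s}\in K_s\}$. All but finitely many points of a branch are never blown up, and these keep their type. Hence the branches contained in $K_s$ are exactly the thick ones. If there are any, $K_s$ is their union.

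If there are none, $K_s$ is a single point, and so is each of its images $K_m$. Each step then creates just one branch, and $K_s$ is the full point of the last one. In both cases $K_s=B$. ∎

## 5. Complements

**Proof of the bounds $(*)$.** The first bound holds because $S$ dominates $S_s$. For the second, take an undetermined point of $S_{s-1}$. By Lemma 3 some $H$ is contracted to it. The same $H$ is contracted to its images in $S_0,\dots,S_{s-2}$, and these images are also undetermined. Lemma 2 gives $s\le j_H$.

Both bounds are sharp. For $F=(x,x^ky)$ with $k\ge1$, the only component is $H=\{x=0\}$, and $j_H=k$. In target coordinates $(u,v)$, the curve $v=0$ lies in $\mathcal I$ and the curve $v=u^k$ does not. Separating them takes $k$ successive blow-ups, so equality holds in both bounds.

For $k=2$, the full point of the second branch in this example does not lie on the first branch. So the side remark in [JT, §1.1], that the special point of a thin branch lies on the preceding branch, does not hold in general. It plays no role in the theorem.

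**The second definition of the three types.** In [JT, Definition 3.4] the types are also defined through the graph. There $\xi\in\mathbb E_{S_m}$ is empty if $(p,\xi)\notin\Gamma_{S_m}$. It is full if $(p,\xi)\in\Gamma_{S_m}$ and every curve at $\xi$, exceptional or not, lifts to $\Gamma_{S_m}$ at that point.

This agrees with our definition. The map $\sigma:S\to S_m$ is proper, so $\Gamma_{S_m}=(\mathrm{id}\times\sigma)(\Gamma_S)$. Hence $K_{S_m}=K_m$, and the empty points agree. If all curves at $\xi$ lift, then $\xi$ is full in our sense. Conversely, if $\xi$ is full in our sense, then $\sigma^{-1}(\xi)\subset K_S$. The proof of Lemma 3(3) lifts the strict transform of any curve at $\xi$ to $\Gamma_S$, and we project this lift to $\Gamma_{S_m}$.

**Singular targets.** The proof also gives the description of the image in [JT, Theorem 6.1]. Let the target be an irreducible surface germ $(Y,y)$, and suppose that the image is not well defined. By Lemma 5, $F$ has generic rank two, so $F^{-1}(\operatorname{Sing}Y)$ is nowhere dense. A map from a normal space with this property lifts to the normalisation of the target [GR, Chapter 8, §4]. The curves in the image of $F$ are the push-forwards of those in the image of the lift. So, as in [JT], we may take $Y$ normal.

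Let all models start from a fixed resolution $S_0\to Y$. Only the start of the induction in Lemma 2 needs a change. A meromorphic map on a normal space is holomorphic outside an analytic set of codimension at least two [Re]. So $\Phi_{S_0}$ extends near a general point of $H$, and we define $j_H$ to be the number $e_0$ there.

Section 3 and the domination argument of Section 4 now apply unchanged. The algorithm stops after at most $\sum_Hj_H$ point blow-ups of $S_0$. Then $\mathcal I=\{C:C_{S_s}\in K_s\}$, where $K_s$ is the union of the thick components or, if there are none, a single point.
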